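# Hyperscaling beyond Perturbation Theory for Closed Self-Avoiding Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hyperscaling relation $\gamma=1-\nu d$ for closed self-avoiding manifolds has so far been derived order by order in perturbation theory. We prove it for a family of spring networks with loops at every scale, whose spectral dimension $1<D<2$ places them slightly below the upper critical dimension. Whatever the topology, the partition function is of order $\mu^VR^{-d}$. The networks are anomalously swollen, and their second virial coefficient is of order $R^d$. For Riesz and Coulomb repulsion both exponents are obtained exactly.

---

Polymerized membranes and gels are elastic networks whose parts repel each other at contact. Their standard model is a Gaussian manifold of internal dimension $D$, embedded in $\mathbb R^d$ with an Edwards interaction [1,2]. The interaction is relevant when $\epsilon=2D-d\nu_0>0$, where $\nu_0=(2-D)/2$ is the Gaussian size exponent. David, Duplantier and Guitter [3] showed that this model is renormalizable to all orders. For a closed manifold with $D<2$, volume $V$, radius $R\sim V^{\nu/D}$ and partition function $\mathcal Z\sim\mu^VV^{(\gamma-1)/D}$, they deduced

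$$\gamma=1-\nu d. \tag{1}$$

These results, like the two-loop calculations [4], concern formal series continued analytically in $D$. Their validity beyond perturbation theory is a real question, since simulations of two-dimensional membranes find no crumpled phase [5]. The rigorous renormalization group of [6] treats a manifold that avoids one point of space, not itself. For $D\ge2$ there are rigorous bounds on $R$ [7], but they do not reach the power correction to $\mathcal Z$. For hyperscaling at $D=1$, see [8]. We know of no proof of (1) for a self-avoiding object with $D\ne1$ below its upper critical dimension.

This paper gives one. Following Cates [9], we realize a non-integer $D$ as the spectral dimension of a fractal network. As in [10], we mix two generators to make $D$ continuous.

Fix $d\ge5$. All graphs are finite and simple, and *cubic* means that every degree is 3. The *cap* $K$ is the graph $K_{3,3}$ with one edge subdivided. To build a *generator*, take a tree with degrees 1 and 3, and choose as *terminals* two leaves exchanged by an involution of the tree. The path between them is the *backbone*. Then glue a cap, by its vertex of degree 2, onto each of the other $\ell$ leaves. The generator has $m=12\ell+1$ edges, $(m-1)/3$ independent cycles and no triangle.

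We fix two generators with the same $m$ and with backbone lengths $s$ and $s+1$, where $s^d<m^4<(s+1)^d$. Such pairs exist for all large $s$, and we take $s\ge s_0(d)$. Given $\rho\in[s,s+1]$, choose a sequence $G_1,G_2,\dots$ of these generators whose backbone lengths satisfy $\frac12\le s_1\cdots s_k/\rho^k\le2$.

A *cell* of level 0 is a bead tied to two terminals by two springs. A cell of level $k$ is $G_k$ with every edge replaced by a cell of level $k-1$. For a connected cubic graph $\Gamma$, let $\Gamma_n$ be $\Gamma$ with every edge replaced by a cell of level $n$. This network is closed, in the sense that all its junctions are three-valent, and it has $V=|E(\Gamma)|m^n$ beads. A cell of level $k$ has mass $m^k$ and resistance of order $\rho^k$, so that

$$D=\frac{2\ln m}{\ln(m\rho)},\qquad \theta\equiv m^2\rho^{-d/2}=m^{\epsilon/D}. \tag{2}$$

As $\rho$ varies, $\epsilon$ covers a neighborhood of 0. The Hamiltonian is

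$$\mathcal H=\frac12\sum_{\rm springs}|\mathbf r_x-\mathbf r_y|^2+\sum_{\rm pairs\ of\ beads}U(\mathbf r_i-\mathbf r_j). \tag{3}$$

Here $U\ge0$ is radial and vanishes for $|\mathbf r|>1$. Hard spheres are allowed. The excluded volume is $b=\int(1-e^{-U})$. We write $\mathcal Z$ for the partition function with one vertex pinned, $R$ for the root mean square radius of gyration, and $A_2$ for the second virial coefficient.

**Theorem.** *Fix the two generators and $\Gamma$. There is $\epsilon_0>0$ such that, for $0<\epsilon,b<\epsilon_0$ and all $n\ge1$:*

*(A) $\mathcal Z\asymp\mu^VR^{-d}$, where $\mu$ does not depend on $\Gamma$.*

*(B) $cV^{\nu_0/D+\eta}\le R\le CV^{2/d}$, where $\eta>0$.*

*(C) $A_2\asymp R^d$.*

*The constants do not depend on $n$. In (A) they do not depend on $\epsilon$ or $U$ either.*

Statement (A) is (1), up to a bounded factor and for every topology. Statement (B) says that $\nu_0<\nu\le2D/d$, so the relation holds at a non-Gaussian exponent. Statement (C) says that the coupling of direct renormalization [11,3] stays between two positive constants.

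For contact interactions we do not prove that $\ln R/\ln V$ converges. By (A), the finite-size exponents satisfy (1) up to $O(1/n)$, so either both converge or neither does. For the long-range interactions of the last section they do converge. The proof uses that the backbone consists of bridges, and it says nothing about $D=2$.

**Effective Models.** Cells that meet at a junction interact at all smaller scales, so their interaction is not a small perturbation. We store its effect in labels carried by the junctions.

Two cells *touch* if they are equal or share a vertex. *Layer $k$* is the set of pairs of beads whose level-$k$ cells touch, but whose level-$(k-1)$ cells do not. For $k=0$ the second condition is void. Let $\mathcal H_{<k}$ contain the springs and the layers below $k$. A *shape* $\omega$ is a configuration of a cell modulo translations, and $x(\omega)$ is its terminal-to-terminal vector.

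A *model* of level $k$ consists of a space of labels, an exchangeable law $\pi$ for triples of labels, and a Markov kernel $Q(\alpha,\alpha')$. From two labels, $Q$ draws a shape and a mark, *alive* or *dead*. We require covariance under $O(d)$ and under exchange of the terminals, and a conditional density $q(x|\alpha,\alpha')$ for $x$.

On a graph $\Lambda$ with degrees at most 3, the *open law* draws independent triples at the vertices, hands one label to each incident edge, and draws the edges independently from $Q$. We write $E$ for its expectation and $P$ for the law of one shape. The *closed measure* $\mathbb M_\Lambda$ is the open law times a Dirac function closing each independent cycle. Let $\chi$ indicate that all edges are alive. We shall construct models such that, for every connected cubic $\Lambda$,

$$e^{-\mathcal H_{<k}}\prod d\mathbf r=z_k^{|E(\Lambda)|}\,\chi\,\mathbb M_\Lambda \tag{4}$$

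as measures on configurations of $\Lambda_k$ modulo translations. At level 0 we take trivial labels and Gaussian shapes, all alive.

Along a path, the steps $x_1,x_2,\dots$ are stationary, centered and 1-dependent under the open law. Their diffusion constant $\sigma^2$ is given by

$$d\sigma^2=E\Phi,\qquad \Phi=|x_1+x_2|^2-|x_1|^2. \tag{5}$$

Let $\varphi_t$ be the centered Gaussian density with variance $t$ per component. A model is *regular* if $\sigma\ge1$ and

$$q\le\sigma^{-d},\quad \|x\|_p\le A\sigma,\quad \|{\rm diam}\,\omega\|_p\le A'\sigma,\quad \Delta\equiv E\|q-\varphi_{\sigma^2}\|_1\le\Delta_0 . \tag{6}$$

Here $p\ge\max(8,d)$ is even, and $A$ is four times the $L^p$ norm of a standard Gaussian vector. If $N_0$ is the mass of $\mathbb M_K$ for $q=\varphi_1$, we set $\Delta_0=N_0/20$, $C_0=2/N_0$ and $A'=4C_0mA$.

Below, $C_1$ denotes constants independent of the generators. The constants $c,C$ may depend on the generators and on the graph considered, but not on the level, $\epsilon$ or $U$. Closed measures are estimated in units where $\sigma=1$.

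The basic tool is the *forest bound*. Take a spanning forest of $\Lambda$ with $t+1$ components, and bound $q$ by 1 on all other edges. Then the labels, the shapes on the forest and the $t$ relative translations of its components have a joint measure dominated by the open law times Lebesgue measure.

In particular, $\mathbb M_\Lambda$ has mass $|\mathbb M_\Lambda|\le1$. Every edge lies in a spanning tree, so replacing $q$ by $\varphi_1$ on one edge changes this mass by at most $\Delta$. Hence $1/C_0\le|\mathbb M_K|\le1$.

**Free Iteration.** Let $q_N$ be the density of $X_N=(x_1+\dots+x_N)/(\sigma\sqrt N)$, given the two end labels of a path. Uniformly over regular models, as $N\to\infty$,

$$E\|q_N-\varphi_1\|_\infty\to0,\qquad E\|q_N-\varphi_1\|_1\to0,\qquad \|X_N\|_p\to A/4. \tag{7}$$

Indeed, by 1-dependence the cumulants of the sum up to order $p$ are $O(N)$, which gives the last limit. Omitting every $\lfloor\sqrt N\rfloor$-th step leaves independent blocks, so the central limit theorem holds uniformly. Omitting the two end steps makes the sum independent of the end labels. Thus $E|\hat q_N(\xi)-\hat\varphi_1(\xi)|\to0$ for each $\xi$.

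To integrate over $\xi$, put $\psi=E|\hat q|$. Alternate edges are independent, so $E|\hat q_N(\xi)|\le\psi(\xi/\sqrt N)^{\lfloor N/2\rfloor}$. Plancherel's identity gives $\int\psi^2\le(2\pi)^d$. With probability at least $\frac12$, the density $q\le1$ gives mass at least $\frac12$ to the ball of radius $2A$. In this ball, the set where $\xi\cdot x$ is within $c\min(1,|\xi|)$ of a given phase has volume at most $\frac14$. Hence $\psi\le1-c\min(1,|\xi|^2)$. Dominated convergence gives the first limit in (7), and the second follows.

Conditioning on the two end steps and averaging over the next labels also shows that $q_N\le\frac1{10}$ for large $N$ and *all* end labels.

Now substitute $G=G_{k+1}$ for an edge, keep the labels at the terminals, and divide the closed measure on $G$ by $|\mathbb M_K|^\ell$. Call the cell alive if all its sub-cells are. Since the caps hang on bridges, this defines a Markov kernel $Q^*$ under which the backbone has the open law. The *free iterate* $(\pi,Q^*)$ satisfies

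$$\mathbb M^*_\Lambda=|\mathbb M_K|^{-\ell|E(\Lambda)|}\,\mathbb M_{\Lambda[G]},\qquad \sigma^{*2}=s_{k+1}\sigma^2, \tag{8}$$

where $\Lambda[G]$ is $\Lambda$ with $G$ substituted for each edge. Its shape law $P^*$ has three properties:

(a) Each sub-cell has a law at most $C_0P$, by the forest bound.

(b) Two sub-cells are independent unless they touch each other or the same cap.

(c) At least $\ell-2s\ge m/20$ sub-cells touch neither the backbone nor a cap. They have law $P$, and keep it under further free iteration.

We have ${\rm diam}\le\sum_e|x_e|+2\max_e{\rm diam}_e$. By (a), its $L^p$ norm is at most $[C_0mA+2(C_0m)^{1/p}A']\sigma$, which is below $A'\sigma^*/2$ for large $s$. Together with (7), this shows that the free iterate satisfies (6) with a factor 2 to spare in each bound. Moreover, the defect $\Delta_j$ of the $j$-th free iterate tends to zero uniformly as $j\to\infty$.

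**Renormalization Step.** Let $w_e$ be the Boltzmann factor of layer $k$ inside the cell $e$, times the indicator that $e$ is alive. Let $w_v$ be the factor of layer $k$ between the cells meeting at the vertex $v$. Let $u=u_k>0$ bound $E(1-w_e)$ and $E(1-w_v)$, and let $\delta_k$ be the probability that a cell is dead.

*If model $k$ is regular and satisfies (4), and $u$ is small, there is a regular model $k+1$ satisfying (4), with*

$$\delta_{k+1}\le Cu^5,\qquad \sigma_{k+1}^2=s_{k+1}\sigma_k^2\,(1+O(\sqrt u)),\qquad z_{k+1}\asymp z_k^m\sigma_k^{-d(m-1)/3}. \tag{9}$$

*As measures on shapes, with $\|\cdot\|$ the total variation norm,*

$$P_{k+1}\le(1+Cu)P_k^*,\qquad \chi\mathbb M^{k+1}_\Lambda\le(1+Cu)\chi\mathbb M^*_\Lambda,\qquad \|\mathbb M^{k+1}_\Lambda-\mathbb M^*_\Lambda\|\le Cu. \tag{10}$$

The new labels are *arms*. An arm $\beta$ consists of a terminal sub-cell, its mark, and the triple at its inner end. Under the open law, the three arms at a vertex have a law $\pi^0$, with marginal $\pi_1$. Given its two arms, the rest of a cell has a law $\Pi(\beta,\beta')$ under $Q^*$.

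Let $W^0$ be the product of $w_v$ and the three $w_e$ at a vertex. Let $W$ be the product of the $w$'s over the inner vertices and non-terminal edges of $G$. By (4) and (8), the measure with layers up to $k$ is

$$\big(z_k^m|\mathbb M_K|^\ell\big)^{|E(\Lambda)|}\prod_v\pi^0W^0\prod_e\Pi W, \tag{11}$$

with the cycles of $\Lambda$ closed. Put $\bar W(\beta,\beta')=\int W\,d\Pi$, $M(\beta)=\int\bar W(\beta,\cdot)\,d\pi_1$ and $\zeta=\int M\,d\pi_1=1-O(u)$.

We first show that $\bar W$ almost factorizes, by a Doeblin-type argument. Let $\beta_i$ consist of the $i$-th backbone cell and the triple at its right end, so that $\beta_1=\beta$. The step $\beta_i\to\beta_{i+1}$, which also draws the side branch at vertex $i$, is a Markov operator $T_i^0$. Inserting the factors $w$ of vertex $i$, of this branch and of edge $i+1$ gives a sub-Markov operator $T_i$.

In the unweighted chain, $\beta_{i+2}$ is independent of $\beta_i$. Therefore $T_iT_{i+1}T_{i+2}T_{i+3}$ is within $Cu$, as an operator on bounded functions, of the rank-one operator $T_iT_{i+1}T^0_{i+2}T^0_{i+3}$. The tensor square of a rank-one operator annihilates antisymmetric functions. So each block of four steps contracts them by a factor $Cu$. With $T=T_1\cdots T_{40}$ and $\kappa=(Cu)^{10}$, we get for $0\le h,h'\le1$

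$$|Th(\beta)\,Th'(\tilde\beta)-Th'(\beta)\,Th(\tilde\beta)|\le\kappa .$$

The functions $\bar W(\cdot,\beta')$, $M$ and $L=T1$ are all of the form $Th$. Integrating over $\tilde\beta$ gives

$$|\zeta\bar W-M\otimes M|\le\kappa,\qquad \zeta L\le M+\kappa. \tag{12}$$

Now set $\hat M=M+\sqrt\kappa$ and define

$$\pi_{k+1}=\frac1{\zeta'}\,\pi^0W^0\hat M^{\otimes3},\qquad Q_{k+1}^{\rm alive}=\frac{\zeta\,\Pi W}{\hat M\otimes\hat M},$$

where $\zeta'=1+O(u)$ is the normalization. By (12), $Q_{k+1}^{\rm alive}$ has mass at most 1. We complete it to a Markov kernel with dead shapes drawn from $P_k^*$.

The factors $\hat M$ cancel in (11). A cubic graph has $\frac23|E|$ vertices, so (4) holds with $z_{k+1}=z_k^m|\mathbb M_K|^\ell\zeta'^{2/3}/\zeta$. Since $|\mathbb M_K|\asymp\sigma_k^{-4d}$, this gives the last estimate in (9). The marginal of $\pi_{k+1}$ is at most $(1+Cu)\hat M\pi_1$. This gives the first bound in (10), and also

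$$\delta_{k+1}\le2\iint(\hat M\otimes\hat M-\zeta\bar W)\,d\pi_1d\pi_1\le6\sqrt\kappa .$$

To bound the new density, keep in $W$ only the 40 steps at each end, and integrate the middle of the backbone using $q_N\le\frac1{10}$. Under $\Pi W$, the density of $x$ is then at most $\frac18L(\beta)L(\beta')\sigma^{*-d}$. By (12), $q_{k+1}\le\frac12\sigma^{*-d}$.

The measure $\chi\mathbb M^{k+1}_\Lambda$ is $\mathbb M^*_\Lambda$, with any unused arms adjoined, times finitely many factors. Each factor is at most $1+Cu$, and is within $Cu$ of 1 in mean by the forest bound. The dead part has mass at most $C\delta_{k+1}$. This proves (10). Applying it to (5) with the Cauchy–Schwarz inequality gives the estimate on $\sigma_{k+1}$.

The first three bounds in (6) now follow. Finally, the joint law of $(\beta,\beta',x)$ is within $Cu$ of its law under $\pi_1\otimes\pi_1\otimes\Pi$. There, $x$ is the sum of two arm vectors of size $O(\sigma_k)$ and of $s_{k+1}-2$ further steps. By (7), $\Delta\le\Delta_0$ for large $s$ and small $u$. This completes the step.

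Iterating (10), also for $\Lambda=K$, compares model $k+j$ with the $j$-th free iterate of model $k$, with constants depending on $j$.

**Collisions.** For two vertex-disjoint cells, let $f_{ee'}=1-e^{-\mathcal U_{ee'}}$, where $\mathcal U_{ee'}$ is their mutual energy. Let ${\rm vol}(\omega,\omega')$ be its integral over their relative translation. Both are subadditive under subdivision of the cells. For two independent shapes of law $P_k$, define the running couplings

$$b_k=E\,{\rm vol},\qquad g_k=b_k\sigma_k^{-d},\qquad b_0=b.$$

Fix $k$. Let $h_i$ be the average of ${\rm vol}$ over the pairs of level-$k$ sub-cells of two independent cells of level $i\ge k$. Write $\bar h_i$ and $\Sigma_i$ for its mean and standard deviation. Under $P_i^*\otimes P_i^*$, $h_{i+1}$ is an average of $m^2$ terms. By (a), each is within $C_0\Sigma_i$ of $\bar h_i$ in $L^2$. By (b), each is independent of all but a fraction $C_1/m$ of the others. Using $P_{i+1}\le2P_i^*$, we obtain

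$$\Sigma_{i+1}\le C_1m^{-1/2}\Sigma_i,\qquad |\bar h_{i+1}-\bar h_i|\le C_1\Sigma_i,\qquad\text{hence}\quad \|h_i\|_2\le C_1\|h_k\|_2 . \tag{13}$$

This holds for the models and for the free iterates.

We now argue by induction. Suppose that the models up to level $k$ exist, that $g_i\le\bar g$ for $i\le k$ with $\bar g$ a small constant, and that at these levels

$$u_i\le Cg_i,\qquad \delta_i\le g_i^4,\qquad \|{\rm vol}\|_2\le2b_i,\qquad b_i\ge10^{-3}m^2b_{i-1}. \tag{14}$$

At level 0 the first three conditions are clear, and the last is void. By (9), (13) and (14), consecutive $g_i$ are comparable. Write $g=g_k$ and $\Xi=1+\sum_e|x_e|$. *Then*

$$\mathbb M_\Lambda[\Xi^4f_{ee'}]\le Cg,\qquad \mathbb M_\Lambda[f_{ee'}\,y]=o(g), \tag{15}$$

*uniformly in $k$, $\epsilon$ and $U$.* In the second estimate, $\Lambda$ has no triangle, $e$ and $e'$ are at least three edges apart, and $y$ is $1-w_{\tilde e}$, $1-w_v$, or $f_{\tilde e\tilde e'}$ for a different pair. This estimate also holds if $e$ and $e'$ lie in two separate graphs whose relative translation is integrated.

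For the first estimate, use a spanning forest with two components separating $e$ from $e'$. Where $f_{ee'}\ne0$, $\Xi$ is bounded by a constant times one plus the sum of the diameters of the cells in the forest. Integrating the translation produces ${\rm vol}$, and Cauchy–Schwarz concludes.

For $y=1-w$, the cells on which $w$ depends can be included in such a forest. The bound is then $\|{\rm vol}\|_2\sqrt u\le Cg^{3/2}$. In particular we may insert $\chi$ in the remaining case.

Let $y=f_{\tilde e\tilde e'}$, where we may assume $\tilde e\notin\{e,e'\}$. Subdivide the four cells $j$ times into sub-cells $a,a',\tilde a,\tilde a'$. If $\tilde a$ is one of the two terminal sub-cells of $\tilde e$, drop $f_{ee'}$. By (a), (10) and (14), its collisions with $\tilde e'$ contribute at most

$$m^j(2C_0)^{2j}\,b_{k-j}\,\sigma_k^{-d}\le(4000\,C_0^2/m)^jg\le2^{-j}g .$$

Any other $\tilde a$ is vertex-disjoint from $a,a',\tilde a'$. There is then a spanning forest with three components, containing all four sub-cells, in which the two pairs join two different pairs of components. If $\tilde a'$ touches $a$ or $a'$, grow it from the three clusters present. Otherwise grow four components, and merge one containing $a$ or $a'$ with an adjacent one containing $\tilde a$ or $\tilde a'$.

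Pass to model $k-j$ by (10) and integrate both translations. This gives $C_j\|{\rm vol}\|_2^2\,\sigma_{k-j}^{-2d}\le C_jg^2$. If $k<j$, pass instead to level 0, where two distinct pairs of beads collide with weight $O(b^2)$. Letting $g\to0$ and then $j\to\infty$ proves (15).

We can now carry (14) to level $k+1$. Fix $I\ge1$, and apply $1-\prod(1-f)\ge\sum f-\sum ff$ to the level-$k$ sub-cells of two $I$-th free iterates. The double sum is negligible by (15). Passing to $P_{k+I}$ by (10) and Cauchy–Schwarz gives

$$b_{k+I}\ge m^{2I}\big(\bar h^*-o(1)b_k\big)\ge10^{-3}m^{2I}b_k \tag{16}$$

when $g_k$ is small enough, depending on $I$. Here $\bar h^*$ is the mean of $h_{k+I}$ for the free iterate, and $\bar h^*\ge b_k/400$ by (c).

For $I=1$, (13) gives at the new level $\|{\rm vol}\|_2\le(1+Cu)m^2(\bar h^*+C_1m^{-1/2}b_k)\le2b_{k+1}$. Layer $k+1$ involves only vertex-disjoint cells of level $k$. So (10) and (15) give $u_{k+1}\le Cg_k+\delta_{k+1}$, and (9) gives $\delta_{k+1}\le g_{k+1}^4$. Thus (14) propagates. It remains to keep $g$ below $\bar g$.

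**Swelling.** *There are $n_0$ and $c>0$ such that, if $\bar g$ is small and the induction hypothesis holds up to level $n\ge n_0$,*

$$\sigma_{n+1}^2\ge s_{n+1}\sigma_n^2\,(1+cg_n). \tag{17}$$

Let $\Lambda$ be a fixed cubic graph, made of a tree with capped leaves, containing two consecutive bridges $e_1,e_2$ that touch no cap. Fill it with cells of level $n+1$, and define $\Phi$ on $e_1,e_2$ as in (5). Apply (4) at levels $n+1$ and $n$. Conditioning on $\chi=1$ costs only $O(\sigma^2\sqrt\delta)$, so

$$d\,(\sigma_{n+1}^2-s_{n+1}\sigma_n^2)=\langle\Phi\rangle_{\le n}-\langle\Phi\rangle_{<n}+O(g_n^2\sigma_n^2),$$

where the subscripts indicate which layers are present.

Let $k=n-J-j$. We shall choose $J$ large, then $j$ large, then $\bar g$ small, and set $n_0=J+j$. Represent both averages with model $k$. Let $\bar{\mathbb M}$ be its normalized closed measure on the subdivided graph, whose mass was of order one by (8). Let $\bar\Phi=\bar{\mathbb M}[\Phi]$. If $W_-$ is $\chi$ times the weight of layers $k,\dots,n-1$, and $W_n$ is the weight of layer $n$, then

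$$\begin{aligned}\langle\Phi\rangle_{\le n}-\langle\Phi\rangle_{<n}&=-\frac{\bar{\mathbb M}[(\Phi-\langle\Phi\rangle_{<n})W_-(1-W_n)]}{\bar{\mathbb M}[W_-W_n]}\\&=-\sum_{a,a'}\bar{\mathbb M}[(\Phi-\bar\Phi)f_{aa'}]+o(g_n)\sigma_n^2 .\end{aligned} \tag{18}$$

The sum runs over the pairs of level-$k$ cells in layer $n$. Every discarded term contains a second small factor, and is controlled by (15) and Cauchy–Schwarz.

Group these pairs into pairs $e,e'$ of cells of level $n-J$, with $F_{ee'}=\sum f_{aa'}$. These cells follow the $j$-th free iterate of model $k$, whose step length $\sigma'$ we take as unit. Put $g'=m^{2j}b_k\sigma'^{-d}$, which is comparable to $g_n$ for fixed $J,j$. By (c) and (13), the integral $\int F$ over translations has mean at least $g'/400$ and $L^2$ norm at most $Cg'$, uniformly in $j$.

Next, in Lindeberg's manner, replace $q$ by $\varphi_1$ on each edge other than $e,e'$. Truncating $\Phi$ at height $H$ costs $C_Jg'/H$, as in the first estimate of (15). Each replaced edge fits in a two-component forest separating $e$ from $e'$, so it costs $C_JH\sqrt{\Delta_j}\,g'$. The total error is at most $C_J\Delta_j^{1/4}g'$.

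We are left with two independent shapes, with vectors $x,x'$, inserted in a Gaussian network conditioned on $x_e=x$ and $x_{e'}=x'$. They carry a weight $\mathcal N$, equal to the Gaussian network's density of $(x_e,x_{e'})$ divided by $\varphi_1(x)\varphi_1(x')$. The covariance of this pair lies between $\frac13$ and 1, so $e^{-|x|^2-|x'|^2}\le\mathcal N\le3^d$.

Let $S=s_{n-J+1}\cdots s_n$, and let $Y$ be the vector between an endpoint of $e$ and an endpoint of $e'$. Its variance $\varrho$ is an effective resistance, and $\varrho\asymp S$. Indeed, the two cells lie in touching cells of level $n$, and are separated by a cut of at most four cells of level $n-1$.

The covariances of $Y$ with $x_1$ and with $x_1+x_2$ are $\pm t_1$ and $\pm t_{12}$. Here $t_1\le t_{12}$ count the backbone bridges of $e_1$, and of $e_1\cup e_2$, that separate the two endpoints. Let $\Psi(z)$ be the density of $Y/\sqrt S$ at $z$, times the conditional mean of $(\Phi-\bar\Phi)/S$ given this value. Without the conditioning on $x,x'$, Gaussian regression gives

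$$\Psi_0=S^{-2}\,(t_{12}^2-t_1^2)\,\nabla^2\varphi_{\varrho/S}. \tag{19}$$

This is the counterpart of the one-loop field renormalization of [3].

The covariances of $Y$, $x_1$ and $x_1+x_2$ with $x_e,x_{e'}$ are currents in unit flows, hence at most 1 in absolute value. The conditioning therefore shifts their means by $O(|x|+|x'|)$ and their covariances by $O(1)$. As $J\to\infty$, it follows that $\Psi-\Psi_0\to0$ in $L^1\cap L^\infty$ for bounded $x,x'$. Also $\Psi$ is bounded in these norms by $C(1+|x|^2+|x'|^2)$.

The function $F$ vanishes unless $|Y|$ is at most one plus the sum of the two diameters. With (6) and the $L^2$ bound on $\int F$, the pair $e,e'$ thus contributes to (18)

$$S^{1-d/2}\Big(-\Psi_0(0)\,E\big[\mathcal N\textstyle\int F\big]+o_J(1)\,g'\Big),$$

uniformly in $j$, $k$ and the pair. The same moment bounds give $E[\mathcal N\int F]\ge cg'$.

There are at most $Cm^{2J}$ pairs, and $-\Psi_0(0)\ge0$ for all of them. Take $e$ in the first, and $e'$ in the last, backbone sub-cell of one level-$n$ backbone cell of $e_2$. For these $m^{2J-2}$ pairs, $t_1=0$ and $t_{12}\ge S/2$, so $-\Psi_0(0)\ge c$. For large $J$ the sum is therefore at least $cm^{2J}S^{1-d/2}g'$. Choosing $j$ and then $\bar g$ to absorb the earlier errors proves (17).

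**Flow of the Coupling.** By (13), $b_n\le Cm^{2(n-k)}b_k$, with $C$ independent of $n-k$. Combining this with (17), and with (9) for the first $n_0$ steps, gives

$$g_n\le Cg_k\exp\sum_{i=k}^{n-1}(\ln\theta-cg_i). \tag{20}$$

Let $k<n$ be the last index with $cg_k\le\ln\theta$, or $k=0$ if there is none. Then (20) yields $g_n\le C(b+\epsilon)$. For small $\epsilon_0$ this is below $\bar g$, which closes the induction at all levels.

The coupling also stays away from zero. By (9) and (16), $g_{k+I}\ge c\,\theta^Ig_k$ whenever $g_k$ is below a threshold depending on $I$, with $c$ independent of $I$. Since $\theta>1$, we can choose $I$ with $c\,\theta^I\ge2$. Below the threshold $g$ at least doubles in $I$ steps, and in any one step it falls by at most a fixed factor. Hence $\liminf g_n>0$.

By (17), and since $\sigma_n^d=b_n/g_n$, we conclude that for some $\eta>0$

$$c\,\rho^{n/2}m^{\eta n}\le\sigma_n\le Cm^{2n/d}, \tag{21}$$

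where the constants may now depend on $\epsilon$ and $U$.

**Hyperscaling.** Apply (4) to $\Gamma$ at level $n$. The missing interactions are layer $n$ and the pairs in cells that do not touch. By (14) and (15), they and $\chi$ remove a mass at most $Cg_n$ from $\mathbb M_\Gamma$, in units $\sigma_n=1$.

The mass $|\mathbb M_\Gamma|$ is at most 1, and it is also bounded below. To see this, choose $j$ such that $|E(\Gamma)|\Delta_j$ is less than half the Gaussian mass. Then compare, by (10), with the $j$-th free iterate of model $n-j$. For $n<j$, compare with the free iterate of model 0, which is exactly Gaussian.

The graph $\Gamma$ has $|E|/3+1$ independent cycles. Restoring the units, we get for small $\epsilon_0$

$$\mathcal Z\asymp z_n^{|E|}\,\sigma_n^{-d(|E|/3+1)}=\tilde z_n^{|E|}\,\sigma_n^{-d},\qquad \tilde z_k\equiv z_k\sigma_k^{-d/3}. \tag{22}$$

By (9), $\ln\tilde z_{k+1}=m\ln\tilde z_k+O(1)$. So $m^{-k}\ln\tilde z_k$ converges to a limit $\ln\mu$, and $\ln\tilde z_n=m^n\ln\mu+O(1)$. Therefore $\mathcal Z\asymp\mu^V\sigma_n^{-d}$.

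In the counting of polymer network theory [12], every junction and every loop contributes a singular factor. Here all of these are proportional to the volume, except for one loop.

The true law is at most $C\mathbb M_\Gamma$. The forest bound and (6) then give $R\le C\sigma_n$. They also bound by $C\sigma_n^{-d}$ the density of the vector between two beads in disjoint cells, so that $R\ge c\sigma_n$. This proves (A), and (21) gives (B).

Finally, $A_2$ is half the mean of ${\rm vol}$ for two independent networks. Subadditivity gives $A_2\le Cb_n$. For a lower bound, keep in each network one sub-cell of level $n-1$ with property (c). Its law is within $Cg_n$ of $P_{n-1}$, so $A_2\ge b_{n-1}/4$ by (14) and Cauchy–Schwarz. Thus $A_2\asymp g_nR^d$, which proves (C).

**Long-range interactions.** Let $U=b|\mathbf r|^{-\lambda}$ with $4<\lambda<d$. Choose generators with $s^\lambda<m^4<(s+1)^\lambda$ and $s\ge s_0(d,\lambda)$, and put $\epsilon=2D-\lambda\nu_0$. *For small positive $\epsilon$ and $b$, (A) holds and $R\asymp V^{2/\lambda}$. Thus*

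$$\nu=\frac{2D}{\lambda},\qquad \gamma=1-\frac{2Dd}{\lambda}. \tag{23}$$

This includes the Coulomb case $\lambda=d-2$ for $d\ge7$. The value of $\nu$ was predicted in [13,3]. A rigorous result for the three-dimensional Coulomb polymer is given in [14].

The renormalization step does not depend on $U$. Now set $b_k=bm^{2k}$, $g_k=b_k\sigma_k^{-\lambda}$ and $\theta=m^2\rho^{-\lambda/2}$, so that the estimates on ${\rm vol}$ are no longer needed. Fix $0<\tau\le1$ with $(1+\tau)\lambda<d$, and take $p$ large in terms of $\tau$.

By the forest bound, the vector between two beads in disjoint cells has a bounded density. Minkowski's inequality then gives $\|\mathcal U_{ee'}\|_{1+\tau}\le Cg$. Hölder's inequality yields both estimates in (15), with $\mathcal U$ in place of $f$. Since $0\le\mathcal U-f\le\mathcal U^{1+\tau}$, we may also replace $f$ by $\mathcal U$ in (18).

The Gaussian replacement uses a spanning tree, with $g'=b_{k+j}\sigma'^{-\lambda}$. It is justified because $\Phi\,\mathcal U_{ee'}/g'$ is bounded in $L^{1+\tau/2}$, uniformly in $j$. Since $|z|^{-\lambda}\in L^1+L^\infty$, each pair now contributes

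$$S^{1-\lambda/2}g'\Big(-E[\mathcal N]\int|z|^{-\lambda}\Psi_0(z)\,dz+o_J(1)\Big).$$

The sign is as before, because $\int|z|^{-\lambda}\nabla^2\varphi_t=2\,\partial_t\int|z|^{-\lambda}\varphi_t<0$.

Hence (17), (20) and (22) hold unchanged, and $g_n$ stays between two positive constants. It follows that $R^\lambda\asymp\sigma_n^\lambda=bm^{2n}/g_n\asymp V^2$, which gives (23).
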